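# Exact Minimax Rates under Besov IPM Losses on All of $\mathbb R^D$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the minimax risk of estimating a Besov density on $\mathbb R^D$ under a Besov integral probability metric. The density may have any positive smoothness and may be unbounded. Its tails are either unrestricted or subject to a moment condition of any order. Two tail regimes join the parametric, dense and sparse regimes known for compact support. We find the exact logarithmic factor on every boundary between regimes, including its dependence on the third indices of both Besov spaces. On one boundary the factor is $\sqrt{\log\log n}$. A single thresholding estimator, which knows neither the density class nor the loss, attains all of these rates.

## 1 Introduction

Let $X_1,\dots,X_n$ be IID with density $f$ on $\mathbb R^D$, and assume $f$ lies in a class $\mathcal F_g$. A discriminator class $\mathcal F_d$ defines the integral probability metric (IPM)
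$$d_{\mathcal F_d}(\hat f,f)=\sup_{h\in\mathcal F_d}\Big|\int h\,(\hat f-f)\Big| .$$
Uppal, Singh and Póczos [19] took $\mathcal F_g$ and $\mathcal F_d$ to be balls of $B^{\sigma_g}_{p_g,q_g}$ and $B^{\sigma_d}_{p_d,q_d}$. For $\sigma_g\ge D/p_g$ and $p_d'>p_g$, they obtained the minimax rate
$$n^{-1/2}+n^{-\frac{\sigma_g+\sigma_d}{2\sigma_g+D}}+n^{-\frac{\sigma_g+\sigma_d-D/p_g+D/p_d'}{2\sigma_g+D-2D/p_g}} \tag{1}$$
up to logarithmic factors. The proof of their upper bound assumes that $f$ is supported in a fixed cube. There are two reasons to go further.

1. The support assumption changes the exponent. For $p_g=1$, $p_d=4$, $\sigma_g>D$ and $\sigma_d>D/2$, formula (1) gives $n^{-1/2}$, but we show that the rate on $\mathbb R^D$ is $n^{-1/4}$. One would like to know the rate on $\mathbb R^D$ in general, and how many moments restore (1).
2. Formula (1) leaves out unbounded densities, the logarithmic factors, and the role of $q_g$ and $q_d$, which [19] raises as a question. It also does not say whether adaptation has a cost.

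We settle these questions for every $\sigma_g>0$.

## 2 Set up and Notation

We write $a_n\lesssim b_n$ if $a_n\le Cb_n$ for large $n$, and $a_n\asymp b_n$ if this holds in both directions. Constants $c,C$ never depend on $n$ or $f$. The Hölder conjugate of $p$ is $p'$, and $v^*(1)\ge v^*(2)\ge\cdots$ is the decreasing rearrangement of $(|v_\lambda|)$.

### 2.1 Wavelets and Besov Spaces

Fix an orthonormal tensor basis $\{\psi_\lambda:\lambda\in\Lambda_j,\ j\ge0\}$ of compactly supported $C^R$ Daubechies wavelets with at least $R\ge 2$ vanishing moments [4]. The father wavelets are included in $\Lambda_0$. For real $\sigma$, put
$$\|f\|_{B^\sigma_{p,q}}=\Big\|\Big(2^{j(\sigma+D/2-D/p)}\big\|(\langle f,\psi_\lambda\rangle)_{\lambda\in\Lambda_j}\big\|_p\Big)_{j\ge0}\Big\|_q .$$
Write $\psi_\lambda=c_\psi2^{jD/2}g_\lambda$ with $|g_\lambda|\le1$. Each $g_\lambda$ vanishes outside a cube $Q_\lambda=2^{-j}(k+[0,W)^D)$, where $k\in\mathbb Z^D$ and $W$ is a fixed integer. Each level splits into at most $\chi=(2W)^D$ families of disjoint cubes.

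### 2.2 Formal Problem Statement

Abbreviate
$$(s,p,q)=(\sigma_g,p_g,q_g),\qquad (t,r,u)=(\sigma_d,p_d',q_d').$$
Throughout, $0<s<R$, $t\ge0$, $p,q,r,u\in[1,\infty]$ and $0\le m<\infty$. The density class is
$$\mathcal F_g=\Big\{f\ge0:\ \int f=1,\ \ \|f\|_{B^s_{p,q}}\le L,\ \ \int|x|^mf\le L\Big\},\qquad L\ge1 .$$
**For $m=0$ there is no tail condition.**

The class $\mathcal F_d$ consists of the bounded functions in the unit ball of $B^{\sigma_d}_{p_d,q_d}$. For integrable $\hat f$,
$$d_{\mathcal F_d}(\hat f,f)=\|\hat f-f\|_{B^{-t}_{r,u}} .$$
Finite wavelet sums give "$\ge$". Hölder's inequality and the $L^1$ convergence of wavelet expansions give "$\le$". We study
$$M_n=\inf_{\hat f}\sup_{f\in\mathcal F_g}\mathbb E\,d_{\mathcal F_d}(\hat f,f).$$

## 3 Related Work

**Estimation under IPMs.** Liang [11] and Singh et al. [17] treated Sobolev classes and losses. The closest work is [19] and its sequel [20], which adds contamination and adaptation for compactly supported bounded densities, again up to logarithms. Niles-Weed and Berthet [13] studied Wasserstein losses on the cube. Moment-dependent rates for the empirical measure appear in Fournier and Guillin [7]. Liu, Chang and Hu [12] found exact critical logarithms for a Besov IPM on the torus under local privacy.

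**Estimation under $L^r$ losses.** The dense and sparse regimes for densities are due to Donoho et al. [5]. For Gaussian noise and Besov norm losses, [6] gives the logarithm on their common boundary; row 7 of our table has that form for bounded densities. A tail regime on unbounded domains was identified, up to logarithms, in [10, 14, 9]. Our exponent $\alpha_{\mathrm T_1}$ reduces to theirs when $t=m=0$. Birgé [2] and Sart [15] studied unbounded densities on $[0,1]$. Sart [16] obtained logarithm-free $L^1$ rates on the line under tail conditions.

**Methods.** Choosing coefficients by rank goes back to [3, 1]. Data-driven thresholds for densities appear in [10, 14], and calibration by random signs in [8]. Our estimator combines these ideas. The lower bounds use the standard lemmas of Le Cam, Fano and Assouad [18].

## 4 Main Results

The paper makes three contributions:

1. a lower bound for all parameters (Theorem 1);
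2. a matching upper bound, attained by one adaptive estimator (Theorem 2);
3. the exact rate for compact support, and the moment orders for which it persists (Corollary 3).

### 4.1 Minimax Rates over Besov Spaces

Let $a=D/(D+m)$ and $\gamma=D/p-s$. Define the parametric, dense, sparse, coarse-tail and fine-tail exponents
$$\alpha_{\rm Par}=\frac12,\qquad \alpha_{\rm Den}=\frac{s+t}{2s+D},\qquad \alpha_{\rm Sp}=\frac{s+t-D/p+D/r}{D-2\gamma+\gamma_+},$$
$$\alpha_{\mathrm T_0}=1-\frac ar,\qquad \alpha_{\mathrm T_1}=\frac{s(1-a/r)+t(1-a/p)}{s+D(1-a/p)} .$$
Let $\alpha$ be their minimum. Call a regime *active* if its exponent equals $\alpha$. When $m=0$ and $p=1$, the two tail regimes coincide and count as one.

Put $\kappa=1$ if $\gamma<0$ and $\kappa=2-1/q$ if $\gamma=0$. Let
$$N=\begin{cases}n/(\log n)^\kappa&\text{if Sp is active and }\gamma\le0,\\ n&\text{otherwise,}\end{cases}\qquad\qquad \Psi_n=N^{-\alpha}(\log n)^\beta,$$
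where $\beta$ is given below. When $\alpha>0$, no other active sets occur (Lemma 4).

| Row | Active regimes | $\beta$ |
|---|---|---|
| 1 | exactly one | $0$ |
| 2 | Par, Den | $1/u$ |
| 3 | Par, $\mathrm T_0$ | $1/r-1/2$ |
| 4 | Par, Den, $\mathrm T_0$, $\mathrm T_1$ | $1/u+1/r-1/2$ |
| 5 | $\mathrm T_0$, $\mathrm T_1$ | $1/u$ if $m=0$; $\ (1/u-a/r)_+$ if $m>0$ |
| 6 | $\mathrm T_1$, Den | $(1/u-(1-2\alpha)/q-\alpha)_+$ if $p\ne2a$; $\ \alpha(2/r-1)$ if $p=2a$ |
| 7 | Den, Sp | $(1/u-(1-\alpha)/q)_+$ if $\gamma>0$; $\ (1/u-(1-2\alpha)/q)_+$ if $\gamma\le0$, $p<\infty$; $\ 0$ if $p=\infty$ |
| 8 | Par, Sp | $(1/u-1/(2q))_+$ |
| 9 | Par, Den, Sp | $1/u+(1/r-1/(2q))_+$ |

There is one exception. **In row 8 with $q=u=\infty$, put $\Psi_n=\sqrt{(\log\log n)/n}$.**

**Theorem 1 (Lower Bound).** *Let $L$ exceed a constant depending on $D,s,p,q,m$ and the basis. If $\alpha>0$, then $M_n\gtrsim\Psi_n$. If $\alpha\le0$, then $M_n\gtrsim1$.*

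**The estimator.** Put $\bar n=n/2$. Draw $n'\sim\mathrm{Poisson}(\bar n)$ and independent uniform signs $\varepsilon_l$. If $n'>n$, output $0$. Otherwise compute
$$Y_\lambda=\sum_{l\le n'}g_\lambda(X_l),\qquad Z_\lambda=\sum_{l\le n'}\varepsilon_lg_\lambda(X_l),\qquad V_\lambda=\#\{l\le n':X_l\in Q_\lambda\}.$$
A subscript $j$ denotes the array at level $j$. With $J=j+1$, $n_j=\bar n2^{-jD}$ and $K=4096\chi(D+1)$, define
$$\mathcal T_j(\mu)=\min_{\ell\in\{1,2,\dots\}}\big(2\ell+2^{KJ/\ell}\sqrt{2\ell\mu}\big),\qquad T_j=\mathcal T_j\big(\min\{J^2n_j,\ n_j+2V_j^*(1)+KJ\}\big),$$
$$\tau_j(k)=8Z_j^*(\lceil k/256\rceil)+4+T_j\mathbf 1\{k\le KJ\}.$$
If $Y_\lambda$ has rank $k$ by magnitude within its level, set
$$\hat\theta_\lambda=Y_\lambda\mathbf 1\{|Y_\lambda|>2\tau_j(\lceil k/2\rceil)\}.$$
The estimate is
$$\hat f=\frac{c_\psi}{\bar n}\sum_j2^{jD/2}\sum_{\lambda\in\Lambda_j}\hat\theta_\lambda\psi_\lambda .$$
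The sum is almost surely finite, since at high levels every cube contains at most one point. The array $Z$ imitates the noise, and $T_j$ guards the top few ranks. Averaging over $n'$ and the signs removes the randomization without increasing the risk.

**Theorem 2 (Upper Bound).** *For all parameters with $\alpha>0$ and every $L$,*
$$\sup_{f\in\mathcal F_g}\mathbb E\,d_{\mathcal F_d}(\hat f,f)\lesssim\Psi_n .$$

Thus, for $L$ as in Theorem 1, uniformly consistent estimation is possible exactly when $\alpha>0$, and then $M_n\asymp\Psi_n$. The estimator depends only on the data and the basis.

### 4.2 Compact Support and Generative Adversarial Networks

Let $\alpha_c=\min\{\alpha_{\rm Par},\alpha_{\rm Den},\alpha_{\rm Sp}\}$. Let $\Psi_n^c$ be the rate obtained by deleting the two tail regimes.

**Corollary 3.** *Suppose $\alpha_c>0$, and let $L$ and $T$ be large enough. Over densities supported in $[-T,T]^D$ with $\|f\|_{B^s_{p,q}}\le L$, the minimax risk is $\asymp\Psi_n^c$. The risk over $\mathcal F_g$ has the same exponent if and only if $\min(\alpha_{\mathrm T_0},\alpha_{\mathrm T_1})\ge\alpha_c$. It has the same order if this inequality is strict, which holds for all large $m$.*

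*Proof.* As $m\to\infty$, we have $\alpha_{\mathrm T_0}\to1$ and $\alpha_{\mathrm T_1}\to(s+t)/(s+D)>\alpha_{\rm Den}$. Theorem 2 with large $m$ therefore gives the upper bound for compact support. When no tail regime is active, the densities constructed in Appendix B are supported in a fixed cube, which gives the lower bound. The remaining claims follow from Theorems 1 and 2. ∎

Following the idealized GAN model of [11, 17, 19], let $\tilde f$ minimize $d_{\mathcal F_d}(\cdot,\hat f)$ over $\mathcal F_g$ to within $1/n$. By the triangle inequality, $\tilde f$ is a density that also attains $\Psi_n$.

## 5 Discussion of Results

**Role of the tails.** Both tail regimes come from many small regions that each contain about one observation. In $\mathrm T_0$ these regions have unit size, and in $\mathrm T_1$ they are as small as smoothness allows. For $t=0$ we have $\alpha_{\mathrm T_1}\le\alpha_{\mathrm T_0}$, so $\mathrm T_0$ appears as a separate regime only for weak losses. Without moments, $\alpha\le1/p_d$ however smooth the discriminators are.

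For example, the unit ball of the Dudley metric lies between balls of $B^1_{\infty,1}$ and $B^1_{\infty,\infty}$. Its rate over Hölder densities ($p=q=\infty$) with $m>0$ moments is therefore $n^{-\alpha}$, where
$$\alpha=\min\Big\{\frac12,\ \frac{s+1}{2s+D},\ \frac m{D+m},\ \frac{1+sm/(D+m)}{s+D}\Big\},$$
provided the minimum is attained only once.

**Role of $q_d$ and $q_g$.** These indices matter only on boundaries between regimes and in the sparse regime with $\sigma_g=D/p_g$. Row 5 is discontinuous at $m=0$. Without a moment constraint, the same probability mass can create error at $\log n$ resolutions at once.

**Conclusions.** For every positive smoothness, the minimax risk is now known up to constants, with or without tail conditions, and adaptation costs only a constant. We do not treat $\sigma_g=0$, lower bounds for small radii, or sharp constants.

## A Technical Definitions and Notation

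Put
$$\nu=\log_2N,\qquad H=D+m,\qquad A_g=D-\gamma,\qquad A_d=D-D/r-t .$$
For an array $x_{j,i}$, write $\|x\|_{u,r}=\|(\|x_{j,\cdot}\|_r)_j\|_u$.

We work in the cone $\mathcal C=\{z=(j,i):j\ge0,\ i+j\ge0\}$. A lattice point $(j,i)$ stands for $2^{D(i+j)}$ wavelets of level $j$, which occupy volume about $2^{Di}$. Define
$$\phi_1=-sj-\frac{Di}p,\qquad \phi_2=-Hi,\qquad \phi_3=\frac{Dj-Hi-\nu}2,\qquad \phi_4=\frac{Dj-\gamma_+i-\nu}2,$$
$$\Phi_b=-tj+Di/r+\phi_b,\qquad \Phi=\min_{1\le b\le4}\Phi_b .$$
The four pieces represent smoothness, available mass, noise in the tails, and noise on peaks. Set
$$z_{\rm Par}=(0,0),\quad z_{\rm Den}=\frac{(1,0)}{2s+D},\quad z_{\rm Sp}=\frac{(1,-1)}{D-2\gamma+\gamma_+},\quad z_{\mathrm T_0}=\Big(0,\frac1H\Big),\quad z_{\mathrm T_1}=\frac{(1-a/p,\ s/H)}{s+D(1-a/p)} .$$

**Lemma 4.** *For each regime $e$, $\Phi(\nu z_e)=-\alpha_e\nu$. Suppose $\alpha>0$, and let $F$ be the convex hull of the active points $z_e$. Then the active set is one of those in the table, $\Phi=-\alpha\nu$ on $\nu F$, and on $\mathcal C$*
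$$\Phi(z)\le-\alpha\nu-c\,\mathrm{dist}(z,\nu F),\qquad \min(\Phi_1,\Phi_2)(z)\le-c|z|. \tag{2}$$

*Proof.* By homogeneity take $\nu=1$. Note that $\phi_3\le\phi_4$ exactly when $i\ge0$, and that $\phi_1\le\phi_2$ when $i\le0$. Solving the remaining linear inequalities shows that:

- $\Phi=\Phi_3$ on the quadrilateral Par, Den, $\mathrm T_1$, $\mathrm T_0$;
- $\Phi=\Phi_4$ on the triangle Par, Den, Sp;
- $\Phi=\Phi_2$ on the dilates, by factors at least 1, of the segment $\mathrm T_0\mathrm T_1$;
- $\Phi=\Phi_1$ on such dilates of the segments $\mathrm T_1$–Den and Den–Sp.

If $m=0$ and $p=1$, the quadrilateral is a triangle. Substitution gives the values at the vertices.

The functions $\Phi_1,\Phi_2$ are linear, and the broken line $\mathrm T_0,\mathrm T_1$, Den, Sp meets every ray of $\mathcal C$. This gives the second bound in (2). The concave function $\Phi$ therefore attains its maximum on a bounded face of this subdivision: a vertex, an edge, or one of the two polygons. These are the rows of the table. A piecewise affine concave function with finitely many pieces decreases at least linearly away from its set of maximizers, which gives the first bound. ∎

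We record what each face implies. An edge is *vertical* if $j$ is constant on it.

- In rows 3 and 4, $r=2a$ and $\Phi_3=-\nu/2-(t-D/2)j$. Here $t>D/2$ in row 3 and $t=D/2$ in row 4.
- In row 8, $\Phi_4=-\nu/2-(\gamma_+/2-D/r)(i+j)$ with $\gamma_+/2>D/r$. In particular $\gamma>0$.
- In row 9, $\Phi_4\equiv-\nu/2$ and $D/r=\gamma_+/2$.
- In rows 5, 6 and 7, the edge separates the pieces $(b,b')=(2,3)$, $(1,3)$ and $(1,4)$ respectively. Both pieces equal $-\alpha\nu$ along the edge and have nonzero transversal slopes of opposite signs. Some convex combination is therefore constant, and evaluating at $z=0$ identifies it:
$$(1-2\alpha)\Phi_b+2\alpha\Phi_{b'}\equiv-\alpha\nu. \tag{3}$$

The slope $\zeta=di/dj$ of the edge is $-a$ in row 5 and $(2s+D)/(H-2D/p)$ in row 6. It is also nonzero in row 7. The vertical cases are $p=2a$ in row 6 and $p=\infty$ in row 7, and in both $r=p$.

## B Proof of the Lower Bound

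**Lemma 5.** *Let $f_0$ be a density, and take finitely many disjoint finite blocks $G$ of mother wavelet indices, with amplitudes $d_\lambda>0$. Independently in each block, choose a uniform index $\lambda_G$ and a uniform sign, and put $f=f_0+\sum_G\pm d_{\lambda_G}g_{\lambda_G}$. Suppose that always $|f-f_0|\le f_0/2$, and that*
$$nd_\lambda^2\int g_\lambda^2/f_0\le c_0\log(2|G|)\qquad(\lambda\in G)$$
*for a small absolute constant $c_0$. Then, for every estimator $\hat f$ and every block,*
$$\mathbb E\max_{\lambda\in G}\frac{|\langle\hat f-f,g_\lambda\rangle|}{d_\lambda\|g_\lambda\|_2^2}\ge c .$$

*Proof.* Condition on the other blocks. The remaining $2|G|$ hypotheses are 1-separated in the displayed norm. Bounding KL by $\chi^2$, their $n$-sample divergences are at most $8c_0\log(2|G|)$. Apply Fano's lemma, or Le Cam's if $|G|=1$. ∎

Fix a large constant $j_0$. A *design* is a finite set $\mathcal Z$ of lattice points of $\mathcal C$ with $i+j\ge j_0$. Let $I$ be its set of $i$-coordinates, and put
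$$\rho=1/\|\mathbf 1_{\mathcal Z}\|_{q,p},\qquad \eta=1/|I|,\qquad \omega=|I|^{-1/q}.$$

**Proposition 6.** *We have $M_n\gtrsim\|x\mathbf 1_{\mathcal Z}\|_{u,r}$ in each of the following cases, where the inequalities are required on $\mathcal Z$.*

*(a) $N=n$, $I\subset[0,\infty)$, and $x:=\eta^{1/2}2^{\Phi_3}\le C\min(\rho2^{\Phi_1},\eta2^{\Phi_2})$.*

*(b) $\gamma>0$, $I\subset(-\infty,0]$, and $x:=\omega^{1/2}2^{\Phi_4}\le C\min(\rho,\omega)2^{\Phi_1}$.*

*(c) $\gamma\le0$, $N=n/(\log n)^\kappa$, $I\subset[-C\nu,-c\nu]$, and $x:=2^{\Phi_4}\le C\rho2^{\Phi_1}$.*

*Proof.* Let $\varphi\ge0$ be smooth, compactly supported, and equal to 1 on $[0,2]^D$. Put $\varphi_i=\varphi(2^{-i}\cdot)$.

For $i+j\ge0$, vanishing moments bound each of the $O(2^{D(i+j)})$ nonzero mother coefficients $\langle\varphi_i,g_\lambda\rangle$ by $C2^{-jD-R(i+j)}$. For $i+j<0$, there are $O(1)$ nonzero coefficients, each at most $C2^{Di}$. Hence level $j$ contributes at most $C2^{\gamma i-c|i+j|}$ to the Besov norm. The only exception is that father wavelets contribute $C2^{Di/p}$ when $i\ge0$. By Young's inequality,
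$$\|\varphi_i\|_{B^s_{p,q}}\le C2^{Di/p}\ \ (i\ge0),\qquad \Big\|\sum_{i\le0}h_i\varphi_i\Big\|_{B^s_{p,q}}\le C\|(2^{\gamma i}h_i)\|_q . \tag{4}$$

Define a function $b$, heights $h_i$ and disjoint regions $U_i$ as follows.

- In (a), take $h_i=\eta2^{-Hi}$. In (b), take $h_i=\omega2^{-\gamma i}$. In both, $b=\sum_{i\in I}h_i\varphi_i$ and $U_i=2^i(1,2)^D$.
- In (c), take $h_i=\nu^{\kappa-1}$ and $U_i=2^{i/2}(1,\sqrt2)^D$. Let $b=\varphi$ if $\gamma<0$, and $b=\nu^{-1/q}\sum_{-C\nu\le i\le0}\varphi_i$ if $\gamma=0$.

In each case $b\ge ch_i$ on $U_i$. By (4), $\|b\|_{B^s_{p,q}}+\int(1+|y|^m)b(y)\,dy\le C$. Put $f_0=c_1b+(1-c_1\int b)f_*$, where $f_*$ is a fixed smooth compactly supported density and $c_1$ is small.

For each $(j,i)\in\mathcal Z$, choose $\asymp2^{jD}|U_i|$ mother wavelets of level $j$ with disjoint cubes inside $U_i$. Group them into $\asymp2^{D(i+j)}$ blocks. In (a) and (b) the blocks are singletons, and we put $\ell=1$. In (c) they have size $\asymp2^{D|i|/2}$, and we put $\ell=\nu$. Use the amplitudes
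$$d_{j,i}=c_2\sqrt{\ell h_i2^{jD}/n}\asymp c_22^{tj-Di/r}x_{j,i}.$$

The information condition of Lemma 5 holds for small $c_2$. Since $d_{j,i}\le Cc_2\rho2^{\phi_1}$, the perturbation has Besov norm at most $Cc_2$. The hypotheses also give $d_{j,i}\le Cc_2h_i$; in (b) and (c), use $\phi_1\le\gamma|i|$ for $-j\le i\le0$. The amplitudes are geometric in $j$, so $\sum_jd_{j,i}\le Cc_2h_i$. Thus $|f-f_0|\le f_0/2$, and every $f$ lies in $\mathcal F_g$.

The loss dominates a mixed norm of the blockwise maximal errors. By Jensen's inequality and Lemma 5, its expectation is at least $c\|(2^{-tj+Di/r}d_{j,i})\|_{u,r}$. ∎

**Proof of Theorem 1.**

*Vertices.* Take a single lattice point within $O(1)$ of $\nu z_e$, for an active $e$. Use (a) if $e\ne\rm Sp$, and (b) or (c) otherwise. This gives $M_n\gtrsim N^{-\alpha}$. It settles $\alpha\le0$ and every case in which $\Psi_n=N^{-\alpha}$.

*Faces containing* Par. On $\nu F/2$, the pieces $\Phi_1,\Phi_2$ exceed $\Phi$ by at least $\nu/4$. The inequalities in Proposition 6 therefore hold with a polynomial margin.

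For an edge, take $\asymp\nu$ lattice points along $\nu F/2$, with $i=0$ in row 2, $j=0$ in row 3, and $i+j=j_0$ in row 8. For a polygon, take the lattice points of $\nu F/2$ with $i+j\ge j_0$, keeping only $i\le-c\nu$ in case (c). The lower bound is $N^{-1/2}\nu^{\beta'}$, where in rows 2, 3, 4, 8, 9 respectively
$$\beta'=\frac1u,\qquad \frac1r-\frac12,\qquad \frac1u+\frac1r-\frac12,\qquad \frac1u-\frac1{2q},\qquad \frac1u+\frac1r-\frac1{2q}.$$
In row 9 with $\gamma\le0$, case (c) gives $\beta'=1/u$ instead. In row 9 with $\gamma>0$, the design of row 2 also gives $1/u$. These are the values in the table.

*The iterated logarithm.* In row 8 with $q=u=\infty$, keep the same $f_0$ and take one wavelet from each of the $\asymp\nu$ design points. Put them all in a single block, and multiply the amplitudes by $\sqrt{\log\nu}$. The polynomial margin preserves membership in $\mathcal F_g$ and the bound $|f-f_0|\le f_0/2$. Lemma 5 gives $M_n\gtrsim\sqrt{(\log\nu)/n}$.

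*Rows 5 (with $m>0$), 6 and 7.* The design will have $\asymp\nu$ points and $|I|\asymp\nu$. So $\eta\asymp\nu^{-1}$ and $\omega\asymp\nu^{-1/q}$. Also $\rho\asymp\nu^{-1/q}$, or $\rho\asymp\nu^{-1/p}$ for a vertical edge.

With these weights, the bounds in Proposition 6 belonging to $b$ and $b'$ are equal on a line parallel to $\nu F$, at distance $O(\log\nu)$ from it. Choose lattice points within $O(1)$ of this line, alongside the middle third of $\nu F$. Take one point per level, or a single level if the edge is vertical. In case (a), the remaining inequality holds with a polynomial margin.

By (3), $N^\alpha x$ is then of order
$$\eta^{1-\alpha}\ \ (\text{row 5}),\qquad \rho^{1-2\alpha}\eta^\alpha\ \ (\text{row 6}),\qquad \rho^{1-2\alpha}\omega^\alpha\ \ (\text{row 7}), \tag{5}$$
with $\omega$ replaced by 1 if $\gamma\le0$. The mixed norm adds a factor $\nu^{1/u}$, or $\nu^{1/r}$ for a vertical edge. Together with the vertex bound, this gives the table.

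*Row 5 with $m=0$.* Here $p>1$, $A_d=0$ and $\alpha=1-1/r$. Let $j_1=\lfloor c_3\log_2n\rfloor$. For one mother wavelet $\psi$, the function $\Gamma(y)=\max_{k\in\mathbb Z^D}|\psi(y-k)|$ is continuous, periodic and not identically zero. The map $y\mapsto2^jy\bmod1$ preserves Lebesgue measure. By averaging, some $y_0$ satisfies $\Gamma(2^jy_0)\ge c$ for at least $cj_1$ levels $j\le j_1$.

Let $\varphi^\circ$ be a smooth bump density of width $c2^{-j_1}$ at $y_0$. At each of those levels, some $\lambda$ has $|\langle\varphi^\circ,g_\lambda\rangle|\ge c$. Take widely separated integer translates $\varphi^\circ_{\pm1},\dots,\varphi^\circ_{\pm n}$, and put
$$f_v=\frac1{2n}\sum_{l=1}^n\big[(1+v_l/4)\varphi^\circ_l+(1-v_l/4)\varphi^\circ_{-l}\big],\qquad v\in\{\pm1\}^n .$$
The estimate (4) also holds for translated bumps. It gives $\|f_v\|_{B^s_{p,q}}\le Cn^{1/p-1}2^{j_1A_g}$, which tends to 0 for small $c_3$.

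Flipping one sign gives an $n$-sample KL divergence below $1/4$. Under the uniform prior on $v$, each of the $cj_1$ levels therefore has $n$ coefficients $\langle f_v,g_\lambda\rangle$ with expected error at least $c/n$. Since $A_d=0$, Jensen's inequality gives $M_n\gtrsim j_1^{1/u}n^{1/r-1}$. ∎

## C Proof of the Upper Bound

Extend the sample to an infinite sequence, and analyze the estimator that always uses the first $n'$ points. These points form a Poisson process. The actual estimator differs only on an event of probability $e^{-cn}$, where its loss is $\|f\|_{B^{-t}_{r,u}}\le C$ (see C.3). From now on we write $n$ for $\bar n$.

Put
$$\theta_\lambda=n\int g_\lambda f,\qquad \mu_\lambda=n\int_{Q_\lambda}f,\qquad \xi=Y-\theta,\qquad \Delta=\hat\theta-\theta,\qquad w_j=2^{jA_d}/n .$$
Then $|\theta_\lambda|\le\mu_\lambda$ and $\sum_{\lambda\in\Lambda_j}\mu_\lambda\le\chi n$. The loss equals $c_\psi\|(w_j\|\Delta_j\|_r)_j\|_u$.

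The *index* of a rank $k$ at level $j$ is the integer $i$ with $2^{D(i+j)}\le k<2^{D(i+j+1)}$.

### C.1 Envelopes

**Lemma 7.** *Fix a small $\epsilon>0$. For each $f\in\mathcal F_g$ there are positive arrays $\rho_j,\eta_{j,i},\omega_i$ ($j\ge0$, $i\in\mathbb Z$) with the following properties. Put $h_{j,i}=\eta_{j,i}2^{-Hi}$ for $i>0$, and $h_{j,i}=\omega_i2^{\gamma_+|i|}$ for $i\le0$.*

*(a) If $k$ has index $i$, then $\theta_j^*(k)\le n_j\rho_j2^{\phi_1(j,i)}$ and $\mu_j^*(k)\le n_jh_{j,i}$.*

*(b) $\|\rho\|_q\le C$ and $\sup_j\sum_i\eta_{j,i}\le C$. If $\gamma>0$, then $\|\omega\|_q\le C$. Otherwise $\omega_i=C(1+|i|)^{\kappa-1}$.*

*(c) $\eta_{j,i},\omega_i\ge2^{-\epsilon|i|}$. The arrays $\rho$, $\eta$ and (for $\gamma>0$) $\omega$ change by a factor at most $2^\epsilon$ when an index changes by one.*

*(d) Let $\zeta\ne0$, with $\zeta\notin[-1,0]$ if $m=0$. There is $\delta=\delta(\zeta)>0$ such that every integer sequence $\iota$ with*
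$$|\iota(j')-\iota(j)-\zeta(j'-j)|\le C+\delta|j'-j|$$
*takes each value boundedly often and satisfies $\sum_j\eta_{j,\iota(j)}\le C'$.*

*Proof.* It suffices to find nonnegative arrays satisfying (a), (b) and (d). Indeed, extend them by zero, convolve with $2^{-\epsilon|\cdot|_1}$, and add $2^{-\epsilon|i|}$ to $\eta$ and $\omega$. This gives (c) and preserves the other properties, since the condition in (d) is translation invariant. For $\gamma\le0$ we leave $\omega$ unchanged. Below, $k=2^{D(i+j)}$.

*Smoothness.* Take $\rho_j=2^{jA_g}\|\theta_j\|_p/n$. Then $\|\rho\|_q\le C$, and $\theta_j^*(k)\le k^{-1/p}\|\theta_j\|_p$ is the first bound in (a).

*Peaks ($i\le0$).* The level-$l$ component $f_l$ of $f$ satisfies $\|f_l\|_p\le C\rho_l2^{-ls}$ and $\|f_l\|_\infty\le C\rho_l2^{l\gamma}$. Any $k$ cubes of level $j$ cover volume at most $C2^{Di}$, with overlap at most $\chi$. Integrating $f=\sum_lf_l$ over their union gives
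$$\mu_j^*(k)/n_j\le C\sum_{l\le|i|}\rho_l2^{l\gamma}+C2^{D|i|/p}\sum_{l>|i|}\rho_l2^{-ls}.$$
For $\gamma>0$, the right side is $2^{\gamma|i|}$ times a convolution of $\rho$ with a summable sequence. For $\gamma=0$ it is at most $C(1+|i|)^{1-1/q}$. For $\gamma<0$ it is bounded.

*Tails ($i>0$).* Take $\eta_{j,i}=2^{mi}k\mu_j^*(k)/n$.

Suppose $m>0$. For $i$ above a constant, at most $k/2$ cubes meet $\{|y|\le c2^i\}$. Hence $\eta_{j,i}\le C2^{mi}\,\mathbb P(|X_1|>c2^i)$. The moment condition makes $\sup_j\eta_{j,i}$ summable, which gives (b) and (d).

Suppose $m=0$. Then (b) follows from $\sum_\lambda\mu_\lambda\le\chi n$. For (d), let $\pi_j$ be the array of probabilities of dyadic cubes of side $2^{-j}$, and put $S_j(k)=\sum_{l\le k}\pi_j^*(l)\le1$. Passing to parents or children of cubes gives, for $j<j'$,
$$S_{j'}(k)\le S_j(k)\le S_{j'}(2^{D(j'-j)}k).$$
Also $\mu_j^*(\chi k)\le nW^D\pi_j^*(k)$. Fix $i_1$ with $2^{Di_1}\ge\chi$, and put $b_j=2^{D(\iota(j)+j-i_1)}$. Only boundedly many $j$ have $0<\iota(j)<i_1$. For those with $\iota(j)\ge i_1$, we have $\eta_{j,\iota(j)}\le Cb_j\pi_j^*(b_j)$.

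Consider two such levels with $j'-j$ above a large constant. If $\zeta<-1$, then $b_{j'}\le b_j/2$, and so
$$\tfrac12b_j\pi_j^*(b_j)\le S_j(b_j)-S_j(b_{j'})\le S_j(b_j)-S_{j'}(b_{j'}).$$
If $\zeta>0$, then $b_{j'}\ge2\cdot2^{D(j'-j)}b_j$, and so
$$\tfrac12b_{j'}\pi_{j'}^*(b_{j'})\le S_{j'}(b_{j'})-S_j(b_j).$$
In both cases the sum telescopes along each residue class of $j$ modulo a large constant. ∎

Let $\ell_i=1+|i|$ if $\gamma\le0$ and $i\le0$, and let $\ell_i=1$ otherwise. For a rank $k$ of index $i$, define
$$\bar\mu_j(k)=n_jh_{j,i},\qquad \Sigma_j(k)=\sqrt{\ell_i\bar\mu_j(k)}+\ell_i .$$
By Lemma 7, $\ell_i$, $\bar\mu_j$ and $\Sigma_j$ change by bounded factors when $k$ doubles.

### C.2 Noise and Thresholds

Let $U$ be any of $\xi$, $Z$, $V-\mu$. Each $U_\lambda$ is a centered compound Poisson variable with jumps at most 1 and variance at most $\mu_\lambda$. Bennett's and Bernoulli's inequalities give
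$$\mathbb P(|U_\lambda|>y)\le2(1+y/\mu_\lambda)^{-y/2}\le2(2\ell\mu_\lambda/y^2)^\ell\qquad(y\ge2\ell>0). \tag{6}$$

Let $\mathcal N$ count the exceedances $|U_\lambda|>y$ in any subset of one level, and let $\bar k=\mathbb E\mathcal N$. The variables are independent within each of the $\chi$ families. Hölder's inequality therefore gives $\mathbb Ee^{v\mathcal N}\le\exp(\bar k(e^{v\chi}-1)/\chi)$ for all real $v$. Consequently
$$\mathbb P(\mathcal N\ge k)\le(e\bar k/k)^{k/\chi},\qquad \mathbb P(\mathcal N\le\bar k/2)\le e^{-\bar k/(8\chi)}. \tag{7}$$

**Lemma 8.** *For every rank $k$, of index $i$, and every $\ell\ge\ell_i$,*
$$\mathbb P\Big(U_j^*(k)>C\big(\sqrt{\ell\bar\mu_j(k)}+\ell\big)\Big)\le e^{-k\ell}, \tag{8}$$
$$\mathbb P\big(\xi_j^*(k)>8Z_j^*(\lceil k/256\rceil)+4\big)\le2e^{-k/(1024\chi)}. \tag{9}$$

*Proof.* Let $i'\ge i$. If $\gamma>0$ or $i>0$, then $h_{j,i'}\le C2^{-c(i'-i)}h_{j,i}$. Otherwise $h_{j,i'}\le C2^{-Hi'_+}h_{j,i}$ and $2^{D|i|}\le2^{D\ell_i}$. In either case, for $\ell\ge C\ell_i$,
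$$\sum_{l\ge k}\mu_j^*(l)^\ell\le k\,(C\bar\mu_j(k))^\ell .$$
Discard the $k-1$ indices with the largest $\mu_\lambda$. By (6), the expected number of other exceedances of $C'(\sqrt{\ell\bar\mu_j(k)}+\ell)$ is at most $ke^{-1-\chi\ell}$. By (7), $U_j^*(2k-1)$ exceeds this value with probability at most $e^{-k\ell}$. Applying this at rank $\lceil k/2\rceil$, with a constant multiple of $\ell$, proves (8).

For (9), we first show that
$$\mathbb P(|\xi_\lambda|>y)\le8\,\mathbb P(|Z_\lambda|>y/8)\qquad(y\ge4). \tag{10}$$
Splitting the points by sign gives $\xi_\lambda=\xi^++\xi^-$ and $Z_\lambda=\xi^+-\xi^-$, where $\xi^\pm$ are IID and centered, with variance $v/2$, say. If $y\ge4\sqrt v$, Chebyshev's inequality gives
$$\mathbb P(|Z_\lambda|>y/4)\ge\tfrac12\mathbb P(|\xi^+|>y/2)\ge\tfrac14\mathbb P(|\xi_\lambda|>y).$$
Otherwise $v>1$ and $\mathbb EZ_\lambda^4\le3v^2+v\le4v^2$. The Paley–Zygmund inequality then gives $\mathbb P(|Z_\lambda|>\sqrt v/2)\ge9/64$. This proves (10).

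Now let $y_0=\inf\{y>0:\sum_{\lambda\in\Lambda_j}\mathbb P(|Z_\lambda|>y)\le2l\}$. By (7), $\mathbb P(Z_j^*(l)<y_0)\le e^{-l/(4\chi)}$. By (10) and (7), $\mathbb P(\xi_j^*(128l)>8y_0+4)\le e^{-l/\chi}$. Taking $l=\lceil k/256\rceil$ proves (9) for $k\ge128$. For smaller $k$ it is trivial. ∎

Fix a large constant $C_1$. Let $k_j$ be the largest rank at which
$$\xi_j^*(k)\le\tau_j(k)\le C_1\Sigma_j(k)$$
fails, with $k_j=0$ if there is none. Put $\delta_j=2^{-4(D+1)J}$. The choice of $K$ ensures $e^{-KJ/(1024\chi)}\le\delta_j$.

**Lemma 9.** *(a) If $\gamma\le0$, then $\mathbb Ek_j^2\le CJ^2\delta_j$.*

*(b) If $\gamma>0$, then $T_j\le C\Sigma_j(k)$ for all $k\le KJ$, and $\mathbb P(k_j\ge k)\le Ce^{-k/(1024\chi)}$. If moreover $n2^{-jA_g}\le1$, then*
$$\mathbb P(\xi_j^*(1)>T_j)\le C(n2^{-jA_g})^2+C\delta_j .$$

*Proof.* By (8), for any prescribed $C_2$, we have $Z_j^*(\lceil k/256\rceil)\le C\Sigma_j(k)$ except with probability $e^{-C_2k\ell_i}$. We combine this with (9). Note also that, for large $j$, ranks $k\le KJ$ have index $i\le-0.9j$. The finitely many small $j$ affect only constants.

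(a) Here $k\ell_i\ge(k+J)/2$. It therefore suffices to show that
$$\xi_j^*(1)\le T_j\le C\Sigma_j(1)$$
except with probability $C\delta_j$, since $\Sigma_j(k)\asymp\Sigma_j(1)$ for $k\le KJ$.

Choosing $\ell=KJ$ gives $\mathcal T_j(\mu)\le C(J+\sqrt{J\mu})$. By (8), $V_j^*(1)\le C(\bar\mu_j(1)+J)$ except with probability $\delta_j$. This proves the right inequality.

For the left inequality, let $\mu=\max(\mu_j^*(1),n_j)$. For large $j$, $\mu\le CJn_j\le J^2n_j$. The Poisson lower tail gives $2V_j^*(1)+KJ\ge\mu_j^*(1)$ except with probability $e^{-KJ/8}$. On this event $T_j\ge\mathcal T_j(\mu)$. Applying (6) with the minimizing $\ell$ gives
$$\mathbb P(\xi_j^*(1)>\mathcal T_j(\mu))\le2\cdot2^{-2KJ}\sum_\lambda\mu_\lambda/\mu\le2\chi2^{jD-2KJ}\le C\delta_j .$$

(b) Taking $\ell$ to be a large constant gives
$$T_j\le\mathcal T_j(J^2n_j)\le C(1+2^{\gamma j/5}\sqrt{n_j}).$$
For $k\le KJ$ and $\epsilon\le\gamma/2$, Lemma 7(c) gives $\bar\mu_j(k)\ge cn_j2^{2\gamma j/5}$. The first two claims follow.

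For the last claim, put $\ell^\circ=\lfloor D/\gamma\rfloor+1\ge2$. Summing the envelope over indices gives
$$\sum_\lambda\mu_\lambda^\ell\le CJ2^{jD}n_j^\ell\quad(1\le\ell\le D/\gamma),\qquad \sum_\lambda\mu_\lambda^{\ell^\circ}\le C(n2^{-jA_g})^{\ell^\circ}.$$
We have $T_j\ge y:=\mathcal T_j(n_j)$. Let $\ell$ be the minimizer defining $y$. If $\ell\le D/\gamma$, then (6) bounds $\mathbb P(\xi_j^*(1)>y)$ by $CJ2^{jD-2KJ}$. Otherwise $y\ge2\ell^\circ$, and (6) with exponent $\ell^\circ$ bounds it by $C(n2^{-jA_g})^2$. ∎

**Lemma 10.** *Put $e_j(k)=\sup_{l\ge k}\xi_j^*(l)\mathbf 1\{\xi_j^*(l)>\tau_j(l)\}$ and*
$$\mathcal E_j=\|\min(\theta_j^*,\Sigma_j)\|_r,\qquad \mathcal R_j=\big\|\big((\xi_j^*(k)+\tau_j(k))\mathbf 1\{k\le k_j\}\big)_k\big\|_r .$$
*Then*
$$\|\Delta_j\|_r\le C(\mathcal E_j+\mathcal R_j),\qquad \|\Delta_j\|_r\le C(\|\theta_j\|_r+\|e_j\|_r). \tag{11}$$

*Proof.* Drop the subscript $j$. We use $(v+v')^*(k+l-1)\le v^*(k)+v'^*(l)$ and the monotonicity of $\tau$.

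Suppose the coefficient of rank $l$ is kept, and let $l'=\lceil l/2\rceil$. Then $2\tau(l')<Y^*(l)\le\theta^*(l')+\xi^*(l')$. If $\xi^*(l')\le\tau(l')$, this gives $Y^*(l)\le2\theta^*(l')$. Otherwise it gives $Y^*(l)\le\theta^*(l')+e(l')$. Hence $\hat\theta^*(2k-1)\le2\theta^*(k)+e(k)$.

The discarded coefficients satisfy $(Y-\hat\theta)^*(2k-1)\le2\tau(k)$. Therefore
$$\Delta^*(3k-2)\le\min\{3\theta^*(k)+e(k),\ 2\tau(k)+\xi^*(k)\}.$$
For $k>k_j$, the right side is at most $3\min(\theta^*(k),C_1\Sigma(k))$. Both claims follow. ∎

### C.3 The Deterministic Term

We show that $\|(w_j\mathcal E_j)\|_u\lesssim\Psi_n$.

Group the ranks by index. Use $\theta_j^*\le\bar\mu_j$ and the inequality $\min(\mu,\sqrt{\ell\mu}+\ell)\le2\min(\mu,\sqrt{\ell\mu})$. This gives $w_j\mathcal E_j\le C\|x_{j,\cdot}\|_r$, where on the lattice points of $\mathcal C$
$$x_{j,i}=\min\big\{\rho_j2^{\Phi_1},\ \eta_{j,i}2^{\Phi_2},\ \eta_{j,i}^{1/2}2^{\Phi_3},\ (\ell_i\omega_i)^{1/2}2^{\Phi_4}\big\}. \tag{12}$$
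All four bounds are valid for both signs of $i$, because $H>\gamma_+$ and $\eta_{j,i},\omega_i\ge2^{-\epsilon|i|}$. They were derived with $\nu=\log_2n$, and remain valid for the smaller value $\log_2N$.

The first two bounds apply to $\theta_j^*$ itself. With (2), they show that $\|f\|_{B^{-t}_{r,u}}\le C$. They also show that the points with $|z|>C\nu$ contribute $O(1/n)$. We discard those points.

If $\gamma\le0$ and Sp is active, then $\ell_i\omega_i\le C(\log n)^\kappa$ on the remaining points. Passing from $n$ to $N$ absorbs this factor, so in that case we replace $\ell_i\omega_i$ by 1 in (12). If $\gamma\le0$ and Sp is not active, then $F\subset\{i\ge0\}$, and the polynomial growth of $\ell_i\omega_i$ for $i<0$ is absorbed by (2). In all cases,
$$x_z\le CN^{-\alpha}2^{-c\,\mathrm{dist}(z,\nu F)} .$$
This proves row 1, row 2, row 5 with $m=0$, and row 7 with $p=r=\infty$.

*Rows 3, 4, and 6 with $p=2a$.* Here $r=2a\le2$. The third bound in (12) and Hölder's inequality give
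$$\|x_{j,\cdot}\|_r\le C\nu^{1/r-1/2}n^{-1/2}2^{j(D/2-t)} .$$
Rows 3 and 4 follow at once. In row 6 we have $t<D/2$, and also $w_j\mathcal E_j\le w_j\|\theta_j\|_p\le C2^{-j(s+t)}$. The minimum of these two geometric sequences sums to at most $C(\nu^{2/r-1}/n)^\alpha$.

*Rows 8 and 9.* Use the fourth bound in (12). In row 8, slow variation gives $\|x_{j,\cdot}\|_r\le Cn^{-1/2}\omega_{-j}^{1/2}$, and Hölder's inequality over $O(\nu)$ levels finishes the proof. In row 9, Hölder's inequality over $O(\nu)$ indices gives $\|x_{j,\cdot}\|_r\le CN^{-1/2}\nu^{(1/r-1/(2q))_+}$; when $\gamma\le0$, use $r=\infty$. The sum over levels adds $\nu^{1/u}$.

*The remaining cases of rows 5, 6 and 7.* The edge has finite nonzero slope $\zeta$. In row 6 with $m=0$,
$$|\zeta|=\frac{2s+D}{D|1-2/p|}>1 .$$
So Lemma 7(d) is available whenever $\eta$ is involved.

Consider the two terms of (12) belonging to $b$ and $b'$, as functions of $i\in\mathbb Z$. For small $\epsilon$, one increases and the other decreases geometrically. Let $\iota(j)$ be the first integer at which the increasing term is at least as large as the other. The two terms are comparable there, and $\|x_{j,\cdot}\|_r$ is bounded by a constant times their common order. By (3), this order is $N^{-\alpha}$ times the expression (5), with the weights evaluated at $(j,\iota(j))$.

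The logarithm of the ratio of the two terms is a nonzero multiple of $i-\zeta j$, plus a constant, plus a $2\epsilon$-Lipschitz function. Hence
$$|\iota(j')-\iota(j)-\zeta(j'-j)|\le C+C\epsilon|j'-j| .$$
For small $\epsilon$, Lemma 7 then bounds $\|\rho\|_q$, $\|(\eta_{j,\iota(j)})_j\|_1$ and, when $\gamma>0$, $\|(\omega_{\iota(j)})_j\|_q$. Hölder's inequality over $O(\nu)$ levels gives exactly the stated values of $\beta$. In row 5, note that $1-\alpha=a/r$.

### C.4 The Random Term

*Case $\gamma\le0$.* We have $T_j\le CJ^{3/2}\sqrt n$, and the second moments of $\xi_j^*(1)$ and $Z_j^*(1)$ are at most $\chi n$. Also $\mathcal R_j\le k_j(\xi_j^*(1)+\tau_j(1))$. Lemma 9(a), the Cauchy–Schwarz inequality and $A_d\le D$ give
$$\sum_jw_j\,\mathbb E\mathcal R_j\le Cn^{-1/2}.$$

*Case $\gamma>0$, high levels.* Let $j_*$ be the last level with $n2^{-jA_g}>1$. Note that $\alpha_{\rm Sp}=1-A_d/A_g>0$.

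For $j>j_*$, use the second bound in (11). Here $\theta_j^*\le C$, so $\|\theta_j\|_r\le C\mathcal E_j$. Moreover $\|e_j\|_r\le k_j\xi_j^*(1)$, and $e_j=0$ unless $\xi_j^*(1)>T_j$ or $k_j>KJ$. Both $k_j$ and $\xi_j^*(1)$ have bounded moments, by Lemma 9(b) and (8). Hence
$$\sum_{j>j_*}w_j\,\mathbb E\|e_j\|_r\le C\sum_{j>j_*}w_j\big(n2^{-jA_g}+\delta_j^{1/2}\big)\le C(n^{-\alpha_{\rm Sp}}+n^{-1}).$$

*Case $\gamma>0$, low levels.* For $j\le j_*$, (8) and Lemma 9(b) give
$$w_j\mathcal R_j\le G_j\big(n^{-1/2}2^{j(A_d-A_g/2)}\omega_{-j}^{1/2}+w_j\big),$$
where every moment of $G_j$ is bounded uniformly in $j$. The second terms sum in expectation to $O(n^{-1/2}+n^{-\alpha_{\rm Sp}})$. So do the first terms, unless $A_d=A_g/2$.

Suppose $A_d=A_g/2$, which means $\alpha_{\rm Sp}=1/2$. If $v=\min(u,2q)$ is finite, then bounding the $\ell^u$ norm by the $\ell^v$ norm gives
$$n^{-1/2}\,\mathbb E\big\|(G_j\omega_{-j}^{1/2})_{j\le j_*}\big\|_u\le Cn^{-1/2}\nu^{(1/u-1/(2q))_+}.$$
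If $q=u=\infty$, any finite $v$ gives the bound $C_vn^{-1/2}\nu^{1/v}$.

These bounds are negligible if $\alpha<1/2$. If $\alpha=1/2$, we are in row 8 or row 9. They suffice in row 9, where $r=2D/\gamma<\infty$. They also suffice in row 8 unless $q=u=\infty$.

In that last case $r>2D/\gamma>2$. Summing over indices gives $\|\bar\mu_j^{1/2}\|_r\le C\sqrt{n2^{-jA_g}}$. For each $\ell\ge1$, with probability at least $1-Ce^{-\ell}$, we have $k_j\le C\ell$, and the bound in (8) holds for $\xi$ and $Z$ at all ranks. Therefore
$$\mathcal R_j\le C\Big(\sqrt{G_j'\,n2^{-jA_g}}+G_j'^{\,2}\Big),\qquad\text{where }\ \mathbb P(G_j'>\ell)\le Ce^{-\ell}.$$
It follows that
$$\mathbb E\max_{j\le j_*}w_j\mathcal R_j\le Cn^{-1/2}\,\mathbb E\max_{j\le j_*}\sqrt{G_j'}+C\sum_{j\le j_*}w_j\le C\sqrt{(\log\log n)/n}.$$
Together with (11) and C.3, this proves Theorem 2. ∎
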